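# A speed limit for the late-stage ordering of skyrmion lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of interacting skyrmions have found that the rate of Voronoi rearrangements decays as $t^{-\gamma}$, with an exponent that grows from 1.42 to 1.75 with the Magnus force. We study this particle model analytically, with the interaction smoothed at its core and at its cut-off. Without noise we prove that, for every strength of the Magnus force, the mean-square misfit between a large, initially disordered system and the triangular lattice cannot decay with an exponent larger than $1/2$. No scaling hypothesis is used. It follows that $\gamma\le 3/2$ whenever the defects disappear and the misfit per defect grows at most logarithmically. With noise we obtain both event histograms exactly in the limit of frequent sampling. The fraction of consecutive events separated by $k$ steps is $k^{-1/2}-(k+1)^{-1/2}$, whatever the Magnus force, the noise strength, and the interaction.

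## I. Introduction

Magnetic skyrmions form triangular lattices in bulk chiral magnets and in thin films [1,2]. At low density they can be treated as repelling particles subject to damping and to a Magnus force [3,4]. The Magnus force does no work, but it strongly modifies their collective motion [5].

Its effect on ordering was studied by Brown, Täuber, and Pleimling [6], who found that it speeds up relaxation for weak noise and increases disorder for strong noise. Stidham and Pleimling [7] followed the process into its late stages by recording events, defined as changes in the number of six-sided Voronoi cells. For 596 skyrmions without noise they measured an event rate $N(t)\sim t^{-\gamma}$, with $\gamma=1.42(3)$, $1.60(2)$, and $1.75(2)$ for Magnus-to-damping ratios $\alpha=0$, $5$, and $9.962$. The histogram of times between events also showed $\alpha$-dependent exponents. Later work has addressed domain formation in non-flat energy landscapes [8] and crystallization in spin models [9]. To our knowledge there is no theory of the event histograms, and it has remained open whether their exponents can persist in large systems.

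Related questions arise for ordinary polycrystals. Dimensional analysis of curvature-driven growth gives a grain size proportional to $t^{1/2}$, while phase-field-crystal simulations give smaller exponents [10]. Rigorous one-sided bounds on coarsening go back to Kohn and Otto [11], who treated continuum models of phase separation. In a particle system neither the grains nor the law of motion of their boundaries is given in advance.

The purpose of this paper is to derive such a bound directly from the skyrmion equations of motion. The main observation is that the total bond-orientational order is insensitive, to first order, to the motion of a particle whose surroundings have inversion symmetry. Reorienting the lattice therefore requires motion in distorted regions, and the same distortions limit the energy available for that motion. Broken inversion symmetry is a standard diagnostic of defects [12]. We combine it with two known ideas: bounding motion by dissipation [11,13], and using symmetry and ergodicity to show that a coarsening system cannot settle into a uniform state [14].

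Section II introduces the model and the quantities of interest. Section III treats first the noiseless system and then the effect of thermal noise. We conclude in Section IV.

## II. Model and quantities

We consider $N_s$ skyrmions at positions $x_i$ in a periodic box $\Omega$ of size $\frac{2}{\sqrt3}L\times L$. The density is fixed. Our unit of length is the spacing of the triangular lattice with that density, so that $|\Omega|=\frac{\sqrt3}{2}N_s$. The equations of motion are [4,7]

$$
\eta v_i=\beta\,\hat z\times v_i+F_i+f_i,\qquad F_i=-\nabla_iU,\qquad U=\sum_{i<j}V(x_i-x_j). \tag{1}
$$

Here $\eta^2+\beta^2=1$ and $\alpha=\beta/\eta$, so $\eta=(1+\alpha^2)^{-1/2}$. The $f_i$ are independent Gaussian white noises of strength $\sigma^2=2\eta k_BT$. For $\sigma=0$,

$$
|v_i|=|F_i|,\qquad v_i\cdot F_i=\eta|v_i|^2,\qquad \dot U=-\eta\sum_i|v_i|^2 . \tag{2}
$$

We allow any smooth radial potential with $V\ge0$, $V(0)>0$, and $V=0$ beyond a cut-off $\lambda\ge 1$. This includes the truncated Bessel-function interaction of Ref. [7], once it is smoothed in arbitrarily narrow neighborhoods of $r=0$ and $r=\lambda$.

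We call the initial state *disordered* if it has three properties:

1. Skyrmions are separated by at least a fixed distance $r_{\min}>0$.
2. The distribution is translation invariant.
3. For $L\to\infty$ it converges locally in distribution to a point process that is isotropic and ergodic under translations.

Random sequential placement of non-overlapping discs below the jamming density is an example. Its infinite-volume limit is built from a Poisson process of arrivals by a rule that commutes with rigid motions [15].

Let $H$ be the number of six-sided Voronoi cells and $n(t)=1-\langle H\rangle/N_s$ the defect fraction. As in Ref. [7], an event is a change of $H$. We write $N(t)$ for the mean number of events per skyrmion and unit time, and $M(\Delta t)$ for the histogram of times between consecutive events. Without noise we monitor $H$ continuously and count simultaneous neighbor exchanges separately. One exchange involves four cells, so

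$$
n(s)-n(t)\le 4\int_s^tN(\tau)\,d\tau . \tag{3}
$$

This remains true if every change of connectivity is counted as an event.

We also need a measure of distortion. Put $R_0=2\lambda+30$ and assume $L>4R_0$. For a point $y$, let $\delta(y)$ be the infimum of those $\epsilon$ for which some triangular lattice of unit spacing, with any orientation and offset, satisfies two conditions:

- Each skyrmion within $R_0$ of $y$ is within $\epsilon$ of a site.
- Each site within $R_0$ of $y$ has exactly one skyrmion within $\epsilon$.

We call $y$ *regular* if $\delta(y)<1/10$, and then set $d(y)=\delta(y)$. Otherwise $d(y)$ is one plus the number of skyrmions within $R_0$ of $y$. The total and mean-square misfits are

$$
Q=\int_\Omega d(y)^2\,dy,\qquad q(t)=\langle Q\rangle/|\Omega| . \tag{4}
$$

Weakly deformed regions thus contribute their squared strain, and defect cores contribute in proportion to their area.

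Finally we use a smooth version of the bond-orientational order parameter [16]. Let $\chi$ be smooth and supported in $(1/2,3/2)$, with $\chi(1)=1$. Let $w\ge0$ be smooth and radial, equal to 1 up to radius 1 and to 0 beyond radius 2. With $r_{jk}$ and $\theta_{jk}$ the length and angle of $x_k-x_j$, define

$$
\psi(y)=G(\mu_1,\mu_2)\sum_j w(x_j-y)\,\frac16\sum_{k\ne j}\chi(r_{jk})\,e^{6\mathrm i\theta_{jk}}, \tag{5}
$$

where $\mu_1=\sum_jw(x_j-y)$ and $\mu_2=\sum_jw((x_j-y)/4)$. The function $G$ is smooth, has compact support, and equals $1/\mu_1$ for all values of $(\mu_1,\mu_2)$ that occur in perfect lattices.

In a perfect lattice of orientation $\theta$ we have $\psi\equiv e^{6\mathrm i\theta}$. In general $\psi(y)$ depends only on skyrmions within distance 8 of $y$. The double sum involves at most $\mu_2$ skyrmions, so $\psi$ and $\nabla_i\psi$ are bounded uniformly over all configurations.

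We write $\psi_R(y)$ for the average of $\psi$ over the disc of radius $R$ around $y$. The symbol $\|\cdot\|$ denotes the modulus averaged over the box and the ensemble. A subscript $\infty$ denotes the upper limit for $L\to\infty$ at fixed time.

## III. Results

### A. Systems without thermal noise

Our main result limits how fast the lattice can change its orientation, and hence how fast the misfit can disappear.

**Theorem 1.** *Let $\sigma=0$.*

*(a) For every initial ensemble and all $0\le s<t$,*

$$
\|\psi(t)-\psi(s)\|^2\le C\,\bar q\,\sqrt{\frac{t-s}{\eta}},\qquad 
\bar q=q(s)+q(t)+\frac1{t-s}\int_s^tq(\tau)\,d\tau , \tag{6}
$$

*where $C$ is independent of $\alpha$, $L$, $s$, $t$, and the ensemble.*

*(b) For a disordered initial state, every $\alpha$, and every $p>2$,*

$$
\limsup_{t\to\infty}\;t^{1/2}(\ln t)^p\,q_\infty(t)=\infty . \tag{7}
$$

The Magnus force enters (6) only by multiplying time by $\sqrt{1+\alpha^2}$. It has no effect on the exponent in (7). The consequence for the event histogram is as follows.

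**Corollary.** *Let $\sigma=0$ and let the initial state be disordered. Suppose that $n_\infty(t)\to0$, and that for some $B,\zeta>0$ and all large $s<t$,*

$$
\limsup_{L\to\infty}\int_s^tN\,d\tau\le B\int_s^t\tau^{-\gamma}d\tau,\qquad q_\infty(t)\le B\,n_\infty(t)^{\zeta}.
$$

*Then, for every $\alpha$,*

$$
\gamma\le1+\frac1{2\zeta}. \tag{8}
$$

*In particular, $\gamma\le3/2$ if $q_\infty=O\big(n_\infty\ln(1/n_\infty)\big)$.*

Indeed, we may assume $\gamma>1$. Taking first $L\to\infty$ and then $t\to\infty$ in (3) gives $n_\infty(s)=O(s^{1-\gamma})$. Hence $q_\infty(s)=O(s^{-\zeta(\gamma-1)})$, and (7) requires $\zeta(\gamma-1)\le1/2$. In the logarithmic case every $\zeta<1$ is allowed.

The logarithmic relation is what elasticity theory gives for grain boundaries and screened dislocations. It is a hypothesis of the corollary and is not used in Theorem 1.

The exponent $1.42(3)$ measured without Magnus force respects the bound $3/2$, whereas $1.60(2)$ and $1.75(2)$ exceed it. These two values could be asymptotic in a large system only if the defect fraction failed to vanish, or if $q_\infty=O(n_\infty^\zeta)$ failed for every $\zeta$ above $5/6$ and $2/3$, respectively. Otherwise they are effective exponents of a limited range of times and sizes.

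We prove Theorem 1 in five steps. Constants $C$, and those implied by $O(\cdot)$, depend only on $V$, $\lambda$, and the functions in (5). In Step 4 they may also depend on $r_{\min}$.

**Step 1: Counting distorted skyrmions.** Let $d_i$ be the infimum of $d(y)$ over the disc of radius 2 around $x_i$. We call skyrmion $i$ regular if $d_i<1/10$. Out to distance $R_0-3$, its surroundings are then a perfect lattice with each site displaced by at most $d_i$. In these surroundings all distances are at least 0.8, and nearest neighbors are exactly the pairs closer than 1.4.

Let $m_i\ge1$ be the number of skyrmions within $\lambda$ of $x_i$, including $i$ itself. Then

$$
\sum_{i\ \mathrm{regular}}d_i^2+\sum_{i\ \mathrm{irregular}}m_i\le CQ . \tag{9}
$$

For the first sum, integrate $d_i^2\le d(y)^2$ over the disc around $x_i$. The discs of regular skyrmions have bounded overlap. For the second sum, every point $y$ in the disc of an irregular skyrmion is irregular. Hence $m_i\le d(y)$, and $y$ lies in at most $d(y)$ discs. Integration gives (9).

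In particular, the number of irregular skyrmions is $O(Q)$. The area of the irregular points is at most $Q$.

**Step 2: The misfit controls the energy.** Let $\Gamma=\mathbb Z+\mathbb Z\omega$, with $\omega=e^{\mathrm i\pi/3}$, be the perfect lattice, and let $e_0=\frac12\sum_{\ell\in\Gamma\setminus\{0\}}V(\ell)$. We show that every configuration satisfies

$$
|U-N_se_0|\le CQ . \tag{10}
$$

The lattice is under pressure, so the local energy has terms linear in the distortion, and we must show that they cancel. Relating bond lengths to areas for this purpose is familiar from proofs of crystallization [17]. We do not need $\Gamma$ to be the ground state.

Consider the directed bonds $b=(i,j)$, where $i$ is regular and $j$ is one of its six nearest neighbors. There are $6N_s+O(Q)$ of them. Each defines an orientation-preserving labeling $x_b(\ell)$ of the nearby skyrmions by sites $\ell\in\Gamma$, with $x_b(0)=x_i$ and $x_b(1)=x_j$. All labels used below have modulus at most $2\lambda+8$. Put

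$$
D(\ell)=\sum_b\left(|x_b(\ell)-x_b(0)|^2-|\ell|^2\right).
$$

Permuting the six bonds at each skyrmion gives $D(\omega\ell)=D(\ell)$.

If the skyrmion labeled $a$ is regular, the labels $(a,a+1)$ define another directed bond. This shift is inverted by the shift by $-a$. It is undefined for only $O(Q)$ bonds, since each irregular skyrmion has boundedly many regular ones nearby. Therefore

$$
\sum_b\left(|x_b(a+\ell)-x_b(a)|^2-|\ell|^2\right)=D(\ell)+O(Q). \tag{11}
$$

For any quadrilateral $y_1y_2y_3y_4$, the sum of the squared sides exceeds the sum of the squared diagonals by $|y_1-y_2+y_3-y_4|^2$. For the labels $0,\ell,\ell+a,a$, with $|a|=1$, this excess is at most $16d_i^2$. Summing over $b$ and using (9) and (11) gives

$$
D(\ell+a)+D(\ell-a)=2D(\ell)+2D(1)+O(Q).
$$

Thus $E(\ell)=D(\ell)-|\ell|^2D(1)$ has second differences $O(Q)$ along every lattice row. It vanishes at $0$, $1$, $\omega$, and $\omega-1$. It is therefore $O(Q)$ on the two rows $k$ and $k+\omega$, with $k$ an integer, and then on each row that crosses them in the direction $\omega$. A bounded number of such steps yields

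$$
D(\ell)=|\ell|^2D(1)+O(Q)\qquad\text{for }|\ell|\le\lambda+1 . \tag{12}
$$

To estimate $D(1)$, let $A_b$ be the area of the triangle with labels $0,1,\omega$, and let $l_1,l_2,l_3$ be its sides. Expanding Heron's formula,

$$
A_b=\frac{\sqrt3}4+\frac1{4\sqrt3}\sum_{k=1}^3(l_k^2-1)+O(d_i^2).
$$

With (9), (11), and $|\Omega|=\frac{\sqrt3}2N_s$, this gives

$$
\sum_bA_b=3|\Omega|+\frac{\sqrt3}4D(1)+O(Q).
$$

On the other hand, almost every regular point lies in exactly one nearest-neighbor triangle. The vertices of this triangle are within 1.2 of the point and hence regular, so the triangle is counted exactly three times. Every irregular point is covered a bounded number of times. Hence $\sum_bA_b=3|\Omega|+O(Q)$. It follows that $D(1)=O(Q)$, and by (12) that $D(\ell)=O(Q)$.

Irregular skyrmions contribute $O(Q)$ to $U$, by (9). For the regular ones we expand $V$ in the squared bond length. With $V'$ the radial derivative,

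$$
U=N_se_0+\frac1{12}\sum_{0<|\ell|\le\lambda+1}\frac{V'(|\ell|)}{2|\ell|}\,D(\ell)+O(Q).
$$

This proves (10).

**Step 3: The speed limit.** In a perfect lattice, $|\psi|=1$ and $\nabla\psi=0$. At regular points the mean value theorem in the skyrmion positions therefore gives $|\psi|\ge1-Cd$ and $|\nabla\psi|\le Cd$. Both inequalities also hold at irregular points, because $d\ge1$ there and $\nabla\psi=-\sum_i\nabla_i\psi$ has at most $d$ nonzero terms. Consequently

$$
\|\psi\|\ge1-C\sqrt q,\qquad \|\psi-\psi_R\|\le CR\sqrt q . \tag{13}
$$

Now consider the response of the total order parameter to a displacement of skyrmion $i$,

$$
g_i=\int_\Omega\nabla_i\psi(y)\,dy .
$$

It is bounded, and it depends smoothly on the skyrmions within distance 16 of $x_i$. Inversion through $x_i$ leaves $\int\psi\,dy$ unchanged, since $e^{6\mathrm i\pi}=1$, and so it reverses the sign of $g_i$. A perfect lattice is invariant under this inversion, and there $g_i=0$. Hence $|g_i|\le Cd_i$ for regular skyrmions, and (9) gives

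$$
\sum_i|g_i|^2\le CQ . \tag{14}
$$

Let $k_R$ be the normalized indicator function of the disc of radius $R$, periodized over the box. Then

$$
\partial_t\psi_R(z)=\sum_iv_i\cdot\int_\Omega k_R(z-y)\,\nabla_i\psi(y)\,dy .
$$

Only $|y-x_i|\le8$ contributes, and for such $y$ we have $\int_\Omega|k_R(z-y)-k_R(z-x_i)|\,dz\le C/R$. Replacing $k_R(z-y)$ by $k_R(z-x_i)$ therefore gives

$$
\int_\Omega|\partial_t\psi_R|\,dz\le\sum_i|v_i|\left(|g_i|+\frac CR\right). \tag{15}
$$

Put $\bar v^2=\langle\sum_i|v_i|^2\rangle/N_s$. By (14), (15), and the Cauchy–Schwarz inequality,

$$
\|\partial_t\psi_R\|\le C\bar v\left(\sqrt q+1/R\right).
$$

By (2) and (10), $\int_s^t\bar v^2d\tau\le C\bar q/\eta$. We integrate over time, apply Cauchy–Schwarz again, and use (13) at both ends. With $u=\sqrt{(t-s)/\eta}$ the result is

$$
\|\psi(t)-\psi(s)\|\le C\left(u\bar q+\frac uR\sqrt{\bar q}+R\sqrt{\bar q}\right).
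$$

For $u\bar q\le1$, the choice $R=\sqrt u$ gives (6). For $u\bar q>1$, (6) holds because $\psi$ is bounded. This proves part (a).

**Step 4: No long-range order at a finite time.** We show that, for a disordered initial state and any fixed $s$,

$$
\lim_{R\to\infty}\limsup_{L\to\infty}\|\psi_R(s)\|=0 . \tag{16}
$$

We first bound the local density, using a weighted energy of the kind employed for infinite gradient systems [18]. The argument applies both to the periodic system and to a finite system in the plane with the same minimal initial separation.

For a point $z$ and a length $\Lambda\ge\lambda$, put

$$
\phi_i=e^{-|x_i-z|/\Lambda},\qquad W_z=\frac12\sum_{i,j}\phi_i\phi_jV(x_i-x_j),\qquad W=\sup_zW_z ,
$$

where the terms $i=j$ are included. Divide space into cells of a fixed size, small enough that $V\ge V(0)/2$ for any pair in one cell. If cell $c$ holds $\nu_c$ skyrmions and has weight $\phi_c$ at its center, then $\sum_c\phi_c^2\nu_c^2\le CW_z$. Each cell interacts with boundedly many others, all of comparable weight. Using $2\nu_c\nu_{c'}\le\nu_c^2+\nu_{c'}^2$, we obtain

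$$
\sum_i\phi_i^2m_i\le CW_z,\qquad m_i^2\le CW_{x_i}\le CW .
$$

For interacting pairs $|\phi_i-\phi_j|\le C\phi_i/\Lambda$, and $|\dot\phi_i|\le\phi_i|v_i|/\Lambda$ at almost all times. Together with (2), this gives

$$
\dot W_z\le\sum_i\phi_i^2\left(-\eta|v_i|^2+\frac{C}{\Lambda}m_i|v_i|\right)
\le\frac{C}{\eta\Lambda^2}\sum_i\phi_i^2m_i^2\le\frac{C\,W^{3/2}}{\eta\Lambda^2}.
$$

The initial separation implies $W(0)\le C_0\Lambda^2$. Thus $Y=W/\Lambda^2$ obeys

$$
Y(t)\le C_0+\frac{C}{\eta\Lambda}\int_0^tY^{3/2}d\tau .
$$

Taking $\Lambda$ to be a large multiple of $1+s/\eta$ keeps $Y\le2C_0$ up to time $s$. Hence, independently of the system size,

$$
m_i(t)\le m_*=C(1+s/\eta)\qquad\text{for }t\le s . \tag{17}
$$

No skyrmion moves farther than $\Delta=Cm_*s$ in this time. Two skyrmions can therefore interact only if they start within $r_*=\lambda+2\Delta$ of each other.

Next we use the standard iteration for the spreading of a perturbation [19]. Compare the full system, for large $L$, with a planar system containing only the skyrmions that start within $\varrho$ of $y$. Let $\Delta_k(t)$ be the largest difference between the two trajectories among skyrmions that start within $\varrho-kr_*$ of $y$. Then $\Delta_0\le2\Delta$. Since the second derivatives of $V$ are bounded, (17) gives

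$$
\Delta_k(t)\le Cm_*\int_0^t\Delta_{k-1}\,d\tau,\qquad\text{and so}\qquad\Delta_k(s)\le2\Delta\,\frac{(Cm_*s)^k}{k!}.
$$

The value $\psi(y,s)$ involves only the boundedly many skyrmions that start within $8+\Delta$ of $y$. It therefore differs from its value $\psi^\varrho(y)$ in the truncated system by at most some $\epsilon_\varrho$. Here $\epsilon_\varrho\to0$ for $\varrho\to\infty$, uniformly in $y$, in large $L$, and in the initial configuration.

The disc average $\psi^\varrho_R(0)$ is a bounded, continuous, local function of the initial configuration. So $\|\psi_R^\varrho\|=\langle|\psi^\varrho_R(0)|\rangle$ converges for $L\to\infty$ to its value in the limiting point process.

Equation (1), including the Magnus term, commutes with rotations. A rotation by $\theta$ thus multiplies $\psi^\varrho(0)$ by $e^{6\mathrm i\theta}$, and isotropy forces its mean to vanish. By the mean ergodic theorem, $\langle|\psi_R^\varrho(0)|\rangle\to0$ for $R\to\infty$. The upper limit in (16) is therefore at most $\epsilon_\varrho$ for every $\varrho$, which proves (16).

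**Step 5: The long-time bound.** Suppose that (7) fails, so that $q_\infty(t)=O\big(t^{-1/2}(\ln t)^{-p}\big)$ for some $p>2$. By (17), $q$ is bounded on finite time intervals uniformly in $L$. Fatou's lemma then allows us to take the upper limit in (6):

$$
\limsup_{L\to\infty}\|\psi(2^{k+1})-\psi(2^k)\|\le \mathrm{const}\cdot k^{-p/2}
$$

for large $k$. The right side is summable. We can therefore fix $t_0=2^{k_0}$ such that $\limsup_L\|\psi(t_1)-\psi(t_0)\|\le1/4$ for every $t_1=2^k>t_0$.

By (16) we can then fix $R$ such that $\limsup_L\|\psi_R(t_0)\|\le1/4$. Averaging over discs does not increase the norm, so

$$
\limsup_{L\to\infty}\|\psi_R(t_1)\|\le\frac12
$$

for all these $t_1$. By (13), however, the same quantity is at least $1-C(1+R)\sqrt{q_\infty(t_1)}$, which tends to 1. This contradiction completes the proof. ∎

### B. Systems with thermal noise

With noise the trajectories are rough, and the number of events depends on the interval $h$ at which the tessellation is inspected. For sign changes of scalar processes this is well known [20,21]. We now show that the interacting many-body problem reduces to a one-dimensional one. Throughout this subsection $N_s$ is fixed, and constants may depend on all model parameters.

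Let $X=(x_1,\dots,x_{N_s})$. Solving (1) for the velocities gives $v_i=(\eta+\beta\,\hat z\times)(F_i+f_i)$. The prefactor is a rotation, which leaves white noise unchanged in distribution. Thus $X$ is a diffusion with smooth bounded drift and isotropic noise of strength $\sigma$. For $t>0$ it has a smooth positive density $p_t$.

The value of $H$ is determined by the signs of finitely many polynomials in the coordinates. It is therefore locally constant off an algebraic hypersurface $Z$, which is smooth outside a subset $Z_0$ of codimension at least two. Let $\Sigma$ be the part of $Z\setminus Z_0$ across which $H$ jumps, and define the weighted area

$$
\mathcal A(t)=\int_\Sigma p_t\,dS>0 .
$$

**Theorem 2.** *Let $\sigma>0$. Let $P_k(t)$ be the probability of an event in the step from $t$ to $t+h$ and of none in the next $k-1$ steps. For every $\alpha$, every initial state, and every fixed $k\ge1$,*

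$$
P_k(t)=\sigma\sqrt{\frac{2h}{\pi k}}\;\mathcal A(t)+o(\sqrt h)\qquad(h\to0), \tag{18}
$$

*uniformly in any window $0<t_1\le t\le t_2$.*

*Proof.* Put $\epsilon=\sigma\sqrt h$. Since the drift is bounded,

$$
X_{t+jh}=X_t+\epsilon S_j+O(h),\qquad 1\le j\le k,
$$

where $S_j$ is a standard Gaussian random walk independent of $X_t$. We fix the noise after time $t$ and integrate over $X_t$. An event requires $X_t$ to lie within $r=C\epsilon(1+\max_j|S_j|)$ of $Z$.

We use Wongkew's estimate [22]. Inside a ball of radius $\varrho\ge r$ in $\mathbb R^D$, the $r$-neighborhood of an algebraic set of codimension $c$ has volume at most $Cr^c\varrho^{D-c}$, with $C$ depending only on $D$ and the degrees. Here $D=2N_s$. The estimate has two consequences:

- The conditional probability of an event, divided by $\epsilon$, is at most $C(1+\max_j|S_j|)$. Dominated convergence therefore applies to the average over the noise.
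- The $\varrho$-neighborhood of $Z_0$ is covered by $O(\varrho^{2-D})$ balls of radius $2\varrho$. It contributes only $O(r\varrho)$, and can be discarded by letting $\varrho\to0$ after $h\to0$.

Near the remaining part of $Z$, describe $X_t$ by its nearest point on $Z$ and its signed distance $\epsilon y$. The signed distance of $X_{t+jh}$ is $\epsilon\,(y+s_j+o(1))$. Here $s_j$, the normal component of $S_j$, is a one-dimensional standard Gaussian walk.

Only $\Sigma$ contributes. There the required sequence occurs, in the limit, when $y<0<y+\min_{1\le j\le k}s_j$, or in the mirror situation. Integrating over $y$ and over $\Sigma$ gives

$$
\lim_{h\to0}\frac{P_k(t)}{\epsilon}=2\,\mathcal A(t)\left\langle\Big(\min_{1\le j\le k}s_j\Big)_+\right\rangle , \tag{19}
$$

where $x_+=\max(x,0)$. The convergence is uniform in the window because $p_t$ is bounded and uniformly continuous there.

Let $I_k=\min(0,s_1,\dots,s_k)$, with $I_0=0$. Kac's formula [23] states that

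$$
\langle I_k\rangle=\sum_{j=1}^k\frac{\langle\min(s_j,0)\rangle}{j}=-\sum_{j=1}^k\frac1{\sqrt{2\pi j}} .
$$

Separating the first step, which has mean zero, shows that $\langle\min_{1\le j\le k}s_j\rangle=\langle I_{k-1}\rangle$. Since $x_+=x-\min(x,0)$, the average in (19) equals $\langle I_{k-1}\rangle-\langle I_k\rangle=(2\pi k)^{-1/2}$. This proves (18). ∎

Both histograms follow. The event rate is $P_1/(N_sh)$, so to leading order in $h$,

$$
N(t)=\frac{\sigma}{N_s}\sqrt{\frac{2}{\pi h}}\;\mathcal A(t). \tag{20}
$$

A gap of exactly $k$ steps has probability $P_k-P_{k+1}$. For gaps that begin in any fixed window of positive times, $\mathcal A$ cancels from the normalized histogram:

$$
\lim_{h\to0}\frac{M(kh)}{\sum_{j\ge1}M(jh)}=\frac1{\sqrt k}-\frac1{\sqrt{k+1}} . \tag{21}
$$

This law has no adjustable parameter, and it decays as $\frac12k^{-3/2}$ for every Magnus force and every nonzero noise strength. Because $h\to0$ is taken first, it describes gaps that may contain many steps but are short in physical time. It does not describe the far tail at fixed $h$.

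Equation (20) also accounts for the noise-dominated regime. For $p\propto e^{-U/k_BT}$, the probability current of skyrmion $i$ is $\beta k_BT\,\hat z\times\nabla_ip$, which has zero divergence. The Gibbs distribution is thus stationary for every $\alpha$, as is well known for antisymmetric perturbations of gradient dynamics [24].

The diffusion is nondegenerate and the configuration space is compact, so $p_t$ converges uniformly to this distribution. Hence $\mathcal A(t)$ tends to a positive limit that depends on $\alpha$ and $\sigma$ only through $k_BT=\sigma^2/2\eta$. Any decay of $N(t)$ therefore ends in a plateau, and to leading order in $h$ the plateau obeys

$$
N_{\rm eq}(\alpha,\sigma)=(1+\alpha^2)^{-1/4}\,N_{\rm eq}\!\left(0,\;\sigma(1+\alpha^2)^{1/4}\right). \tag{22}
$$

At equal $\sigma$, the system with $\alpha=9.962$ is ten times hotter than the system with $\alpha=0$. Any enhancement of the plateau by the Magnus force is due to this heating. At equal temperature the Magnus force lowers the plateau by the factor $(1+\alpha^2)^{-1/4}$.

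## IV. Conclusion

Event histograms of ordering skyrmions have so far been characterized by exponents fitted to simulations of several hundred particles [7]. We have shown that the equations of motion impose a limit on ordering for every Magnus force: in a large system without noise, the misfit cannot decay with an exponent above $1/2$. If the defects disappear and carry at most logarithmic misfit each, the event exponent cannot exceed $3/2$. With noise and frequent sampling, the waiting times follow the universal law (21), and the dependence of the stationary event rate on the Magnus force is given by (22).

We have not proved that the system orders completely, that the logarithmic relation between misfit and defects holds along its trajectories, or that the bound is attained. Heuristically, ideal curvature-driven grain growth would attain it. The waiting-time exponent without noise also remains undetermined.

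The results suggest direct numerical tests. Recording $q$ and $n$ along with $N$ for increasing $L$ would show why the measured exponents exceed $3/2$. Equations (20)–(22) can be checked by varying the sampling interval and by comparing different Magnus forces at equal temperature.
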